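\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title[Free cumulants and strong approximation]{Free cumulants, half-shuffles and strong approximation to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Power counting predicts that the large scale behaviour of a weakly dependent random field is governed, to any given accuracy, by finitely many integrated cumulants. This is a statement about moments. We prove that in free probability it holds for the operators themselves.

Two stationary tracial fields on $\Z^D$ with clustering free cumulants and non-degenerate covariance can be placed in one von Neumann algebra so that their smooth averages at scale $L$ differ by $O(L^{-w})$ in operator norm, at all scales at once. Here $w$ is the first weight at which their integrated free cumulants differ. No coupling does better, and positivity constrains only the covariance among these invariants. It follows that free cumulant expansions can be truncated at any order within the class of positive laws. We also determine when two fields differ by an iterated coboundary. The proof rests on the half-shuffle fixed point equation for free cumulants.
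\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

In D.~Voiculescu's free probability theory, large sums of free random variables are approximately semicircular. R.~Speicher's free cumulants explain this fact: they are additive, and those of order greater than two disappear under rescaling \cite{NiS}. P.~Neu and Speicher \cite{NeS} proposed them as the right quantities to truncate in the study of random processes. K.~Ebrahimi-Fard and F.~Patras \cite{EP} later encoded the relation between the moments $\Phi$ and the free cumulants $\kappa$ in the half-shuffle equation $\Phi=e+\kappa\prec\Phi$.

A truncation raises two questions that algebra alone does not answer. Do the truncated cumulants belong to an actual process? If two processes share their leading cumulants, are the processes close, or only their moments? In classical probability the first answer is negative beyond order two, by the theorem of Marcinkiewicz \cite{Ma}. The second question belongs to the theory of strong approximation, whose model result is due to Koml\'os, Major and Tusn\'ady \cite{KMT}. See \cite{BK,CMU} for recent work on random fields and on higher order couplings.

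We answer both questions, to all orders, for stationary non-commutative fields on $\Z^D$ with clustering free cumulants. Sum the cumulant of order $m$ against a monomial of degree $k$ in the relative positions of its arguments, and give the resulting number the weight $(m-2)D/2+k$. Let $w$ be the least weight at which these numbers differ for two fields $X$ and $X'$ with non-degenerate covariance. Our main result, Theorem~\ref{thm:main}, provides one stationary coupling in which
\[
 \Big\|L^{-D/2}\sum_{x\in\Z^D}f(x/L)\,(X_x-X'_x)\Big\|=O(L^{-w})
\]
for every test function $f$. The norm is the operator norm. The exponent cannot be improved, even in $L^2$ and even if the coupling may depend on $L$. Moreover, all values of the invariants with positive definite covariance occur. This classifies such fields at each order of accuracy.

Two consequences may be singled out. Each field is approximated, to any prescribed order, by a field whose free cumulants vanish beyond some finite order (Corollary~\ref{cor:trunc}). And $X-X'$ can be made an $r$-fold coboundary of bounded operators exactly when $r<w+D/2$ (Theorem~\ref{thm:cob}). For sequences of free copies of a tuple, the condition is that the free cumulants agree up to order $2r+1$.

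Let us describe the closest earlier work. Bercovici and Voiculescu \cite{BeV} showed that, for one variable, small analytic perturbations of the semicircular cumulants preserve positivity. Rates in the free central limit theorem were obtained by Mai and Speicher \cite{MS} for tuples, and by Austern \cite{Au} and D\'iaz and Jaramillo \cite{DJ} under weak dependence. Diez \cite{Di} obtained faster entropic rates when higher moments match, assuming that higher free Stein kernels exist. Those results concern the law of a single sum and a semicircular limit. Here both fields may be dependent and non-semicircular, and one coupling serves all scales and test functions. To our knowledge a classification of this kind is new.

Our method borrows several ideas. Higher conjugate variables are due to Voiculescu \cite{Vo}. An expansion of a tuple in these variables, with free cumulants as coefficients, was used to bound free Fisher information in a preprint of OpenAI, as presented by Jekel \cite{Je}. We view that expansion as a form of the half-shuffle equation and solve it for the conjugate variables. Transport by non-commutative power series, and by flows of them, comes from \cite{GS,DGS}, where the laws are given by potentials. We start from cumulants instead, and let the flow parameter be a smooth frequency cutoff, as in Polchinski's renormalization group \cite{Po}.

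\medskip

Throughout, $(\cM,\tau)$ denotes a von Neumann algebra with a faithful normal tracial state. For operators, $\|\cdot\|$ is the operator norm and $\|\cdot\|_{L^2}$ the norm defined by $\tau$. The letter $C$ denotes constants that do not depend on the scale parameters.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Half-shuffles and cluster properties}

Fix $D,d\ge1$ and put $I=\Z^D\times\{1,\dots,d\}$, with elements $a=(x,i)$. We write $\ell^p=\ell^p(I;\C)$. Let $\cP_m=\ell^1(I^m;\C)$ and $\cP=\bigoplus_{m\ge0}\cP_m$. Tensor products of elements of $\ell^1$ are written as words $h_1\cdots h_m$. Concatenation makes $\cP$ an algebra, with involution $(h_1\cdots h_m)^*=\bar h_m\cdots\bar h_1$. The bilinear pairing on each $\cP_m$ is denoted by $\langle\cdot,\cdot\rangle$.

\begin{defn}
A family $c=(c_m)_{m\ge2}$ of functions $c_m:I^m\to\C$ is \emph{admissible} if the following conditions hold.
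\begin{enumerate}
\item Each $c_m$ is invariant under translations and under cyclic permutations of its arguments, and $c_m(a_m,\dots,a_1)=\overline{c_m(a_1,\dots,a_m)}$.
\item For all $m$ and $N$,
\[
 \|c_m\|_{[N]}:=\sup_{a_1}\sum_{a_2,\dots,a_m}\big(1+\operatorname{diam}\{x_1,\dots,x_m\}\big)^N|c_m(a_1,\dots,a_m)|<\infty .
\]
\item There is an $R$ such that $\|c_m\|_{[0]}\le R^m$ for all $m$.
\end{enumerate}
\end{defn}

Admissible families form a real vector space. We regard them as linear forms on $\cP$ that vanish in degrees $0$ and $1$. The simplest one is $\gamma$, given by $\gamma(gh)=\langle g,h\rangle$ and $\gamma_m=0$ for $m\ge3$. By cyclicity, the sum of $|c_m|$ with any one argument fixed is at most $R^m$. H\"older's inequality then gives
\begin{equation}\label{holder}
 |c(h_1\cdots h_m)|\le R^m\prod_j\|h_j\|_m\le R^m\prod_j\|h_j\|_2 .
\end{equation}

Let $\kappa$ be admissible. Evaluated on a word, the equation $\Phi=e+\kappa\prec\Phi$ of \cite{EP} defines a linear form $\phi$ on $\cP$ by $\phi(1)=1$ and
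\begin{equation}\label{half}
 \phi(h_1\cdots h_n)=\sum_{1\in B\subseteq[n]}\kappa(h_B)\,\phi(h_{J_1})\cdots\phi(h_{J_k}).
\end{equation}
Here $h_B$ is the subword indexed by $B$, and $J_1,\dots,J_k$ are the maximal intervals of $[n]\setminus B$. By \cite[Section 5]{EP}, this is equivalent to the sum over non-crossing partitions
\begin{equation}\label{nc}
 \phi(h_1\cdots h_n)=\sum_{\pi\in NC(n)}\ \prod_{B\in\pi}\kappa(h_B).
\end{equation}
The set $NC(n)$ is stable under rotation and reflection, and has at most $4^n$ elements. Hence $\phi$ is tracial and Hermitian, and
\begin{equation}\label{mombound}
 |\phi(h_1\cdots h_n)|\le(4R)^n\prod_j\|h_j\|_2 .
\end{equation}
It need not be positive.

\begin{defn}
A \emph{field} is a family $X=(X_a)_{a\in I}$ of centered selfadjoint elements of some $(\cM,\tau)$ whose joint moments are translation invariant. It is \emph{clustering} if its free cumulants form an admissible family. A \emph{coupling} of two fields is a realization of their two laws in one $(\cM,\tau)$. It is \emph{stationary} if the joint law is translation invariant.
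\end{defn}

For a field, condition (1) is automatic. Conditions (2) and (3) are a free version of Brillinger's summability conditions \cite{Br}. They express that distant parts of the field are almost free. Put $X(h)=\sum_ah_aX_a$. For a clustering field, \eqref{mombound} and the faithfulness of $\tau$ give
\begin{equation}\label{l2}
 \|X(h)\|\le4R\|h\|_2 ,
\end{equation}
so $X(h)$ is defined for all $h\in\ell^2$.

Free copies of a centered $d$-tuple, one at each site, form a clustering field. So does a stationary semicircular family with rapidly decreasing covariance. The field with cumulants $\gamma$ is called \emph{white noise}. Further dependent examples come from the next lemma.

\begin{lem}
Let $Y$ be a clustering field. Let $X_{(x,i)}$ be the translate by $x$ of a centered selfadjoint polynomial $P_i$ in finitely many of the $Y_a$. Then $X$ is clustering.
\end{lem}

\begin{proof}
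A cumulant of order $m\ge2$ of $X$ is a linear combination of cumulants of $m$ non-constant monomials in $Y$. The coefficients have absolute sum at most $C^m$, and the total degree is $n\le Cm$. By the formula for products as arguments \cite[Theorem 11.12]{NiS}, each such cumulant is the sum in \eqref{nc} restricted to those $\pi$ whose blocks connect all the monomials.

Fix $\pi$ and the position of the first monomial. Order the blocks so that each meets the first monomial, or a monomial met by an earlier block. Now sum over the other positions, starting with those that first appear in the last block. A block $B$ contributes at most $R^{|B|}$, which proves (3). For (2), note also that $1+\operatorname{diam}\{x_1,\dots,x_m\}\le C_m\prod_B(1+\operatorname{diam}B)$, where $\operatorname{diam}B$ is the diameter of the set of sites occurring in $B$.
\end{proof}

\begin{defn}
Let $c$ be admissible. For $m\ge2$, $\mathbf i=(i_1,\dots,i_m)$ and $\alpha=(\alpha_2,\dots,\alpha_m)\in(\N^D)^{m-1}$, the number
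\[
 K^{\mathbf i}_{m,\alpha}(c)=\sum_{y_2,\dots,y_m\in\Z^D}c_m\big((0,i_1),(y_2,i_2),\dots,(y_m,i_m)\big)\,y_2^{\alpha_2}\cdots y_m^{\alpha_m}
\]
is an \emph{integrated cumulant} of \emph{weight} $(m-2)D/2+|\alpha|$. We write $w(c)\in\frac12\N\cup\{\infty\}$ for the least weight of a non-zero integrated cumulant.
\end{defn}

Only finitely many integrated cumulants lie below a given weight. Those of weight zero form a real symmetric matrix $\Sigma(c)=(K^{ij}_{2,0}(c))$. A clustering field with cumulants $\kappa$ is called \emph{non-degenerate} if $\Sigma(\kappa)$ is positive definite.

Let us list the first invariants when $D=d=1$. Those with $|\alpha|=1$ vanish by cyclicity. In weights $0$ and $1/2$ we find
\[
 \sum_y\tau(X_0X_y)\qquad\text{and}\qquad\sum_{y,z}\tau(X_0X_yX_z).
\]
In weights $1$ and $3/2$ we find the sums of $\kappa_4$ and of $\kappa_5$. Weight $2$ has two invariants, the sum of $\kappa_6$ and $\sum_yy^2\tau(X_0X_y)$.

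%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Power counting}

Fix a smooth even function $\chi:\R^D\to[0,1]$ that equals $1$ for $|\theta|\le1/2$ and $0$ for $|\theta|\ge1$. Put $\psi(\theta)=-\theta\cdot\nabla\chi(\theta)$. For $t\ge1$, let $\chi_t$ and $\psi_t$ be the convolution operators on $\Z^D$ with symbols $\chi(t\theta)$ and $\psi(t\theta)$, $\theta\in[-\pi,\pi]^D$. They act on each of the $d$ components.

The kernel of $\chi_t$ is $t^{-D}\check\chi(x/t)$, where $\check\chi$ is a real even Schwartz function, and similarly for $\psi_t$. Thus both operators are symmetric and bounded on $\ell^1$ uniformly in $t$, and
\[
 \partial_t\chi_t=-t^{-1}\psi_t .
\]
Since $\chi=1$ near the origin, convolution with the kernel of $\chi_t$ fixes every polynomial. We put
\[
 (c\circ\chi_t)(h_1\cdots h_m)=c\big((\chi_th_1)\cdots(\chi_th_m)\big).
\]

\begin{lem}\label{lem:same}
If $c$ is admissible, then $c\circ\chi_t$ is admissible and has the same integrated cumulants as $c$.
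\end{lem}

\begin{proof}
Each argument of $c_m$ is convolved with the same real, rapidly decreasing kernel. This preserves conditions (1)--(3). By translation invariance, $K^{\mathbf i}_{m,\alpha}(c\circ\chi_t)$ is obtained from $K^{\mathbf i}_{m,\alpha}(c)$ by replacing $\prod_jy_j^{\alpha_j}$ with the sum of $\prod_j(y_j+z_j-z_1)^{\alpha_j}$ against that kernel in each of $z_1,\dots,z_m$. This sum equals $\prod_jy_j^{\alpha_j}$.
\end{proof}

Let $p$ be a norm on $\ell^1$ equivalent to the usual one. We extend it to $\cP_m$ as the projective tensor norm,
\[
 p(F)=\inf\Big\{\sum_k\prod_jp(h_{k,j})\ :\ F=\sum_kh_{k,1}\cdots h_{k,m}\Big\},
\]
where countable sums are allowed. We extend it to $\cP$ by adding over the degrees. The result is an algebra norm. A linear map on $\cP_m$ with a given bound is the same thing as a multilinear map on words with that bound.

The norm adapted to the scale $t$ is
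\[
 |h|_t=\max\big(T^{-D/2}\|h\|_1,\ T^{D/2}\|h\|_\infty\big),\qquad T=2^{\lfloor\log_2t\rfloor}.
\]
It is constant in $t$ on dyadic intervals, and it dominates both $\|h\|_2$ and $t^{-D/2}\|h\|_1$.

For $u\in\{\chi,\psi\}$ and $h\in\ell^1$, define $c_m^{u,t}(h)\in\cP_{m-1}$ by
\[
 \langle c_m^{u,t}(h),h_2\cdots h_m\rangle=c\big((u_th)(\chi_th_2)\cdots(\chi_th_m)\big).
\]

\begin{lem}\label{lem:power}
Let $c$ be admissible and $\Lambda\ge1$. There is a $t_0$ such that, for every finite $\omega$ with $0\le\omega\le w(c)$,
\[
 \sum_{m\ge2}m\Lambda^m\,|c_m^{u,t}(h)|_t\le C_\omega\,t^{-\omega-D/2}\,\|u_th\|_1\qquad(t\ge t_0,\ h\in\ell^1).
\]
\end{lem}

\begin{proof}
For $y\in\R^D$ define $v_{(y,i)}\in\ell^1$ by $v_{(y,i)}(x,j)=\delta_{ij}\,t^{-D}\check\chi((x-y)/t)$. This vector depends smoothly on $y$, and
\begin{equation}\label{vbound}
 |\partial_y^\beta v_{(y,i)}|_t\le C_\beta\,t^{-D/2-|\beta|}.
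\end{equation}
We have
\[
 c_m^{u,t}(h)=\sum_{a_1}(u_th)_{a_1}\,Q_m(a_1),\qquad
 Q_m(a_1)=\sum_{a_2,\dots,a_m}c_m(a_1,\dots,a_m)\,v_{a_2}\cdots v_{a_m}.
\]
First, $|Q_m(a_1)|_t\le R^m(C_0t^{-D/2})^{m-1}$. Choose $t_0$ so that $2\Lambda RC_0t_0^{-D/2}\le1/2$. Since $m\le2^m$, the terms with $(m-2)D/2\ge\omega$ are dominated by a geometric series, whose sum has the required size.

Finitely many $m$ remain. For each of them put $k=\lceil\omega-(m-2)D/2\rceil$. Expand the map
\[
 (y_2,\dots,y_m)\longmapsto v_{(x_1+y_2,i_2)}\cdots v_{(x_1+y_m,i_m)}\in\cP_{m-1}
\]
at the origin by Taylor's formula, up to degree $k-1$. In $Q_m(a_1)$, the polynomial terms produce integrated cumulants of weight less than $\omega$, and these vanish. By \eqref{vbound}, the remainder has norm at most $C|y|^kt^{-(m-1)D/2-k}$. Therefore $|Q_m(a_1)|_t\le C\|c_m\|_{[k]}\,t^{-\omega-D/2}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
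\section{Conjugate variables from half-shuffles}

In this section and the next, $c$ is admissible and $w(c)>0$, so that $w(c)\ge1/2$. We consider the curve of admissible families
\[
 \kappa^t=\gamma+c\circ\chi_t\qquad(t\ge1)
\]
and their moments $\phi_t$. No positivity is assumed. Since $\chi_t$ is a contraction of $\ell^2$, formulas \eqref{holder} and \eqref{nc} give an $M\ge2$, independent of $t$, such that
\begin{equation}\label{Mbound}
 |\phi_t(h_1\cdots h_n)|\le M^n\prod_j\|h_j\|_2 .
\end{equation}

Put $\rho=M+4$ and $\Lambda=2\rho+1$. Let $\cA_t$ be the completion of $\cP$ for the norm
\[
 \Big\|\sum_mF_m\Big\|_{\cA_t}=\sum_m\rho^m|F_m|_t\qquad(F_m\in\cP_m).
\]
It is a Banach $*$-algebra. The form $\phi_t$ extends to a Hermitian trace on it, of norm $1$.

For $g\in\ell^1$ define two operators on $\cA_t$ by
\begin{align*}
 \lambda_g(h_1\cdots h_n)&=\sum_j\phi_t(h_1\cdots h_{j-1})\,\langle g,h_j\rangle\,h_{j+1}\cdots h_n,\\
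 \lambda'_g(h_1\cdots h_n)&=\sum_jh_1\cdots h_{j-1}\,\langle g,h_j\rangle\,\phi_t(h_{j+1}\cdots h_n).
\end{align*}
Their norms are at most $|g|_t\sum_{k\ge0}M^k\rho^{-k-1}\le|g|_t$. We set
\[
 E_{g_1\cdots g_k}=\phi_t\circ\lambda_{g_k}\circ\cdots\circ\lambda_{g_1},
\]
and extend this linearly to forms $E_W$, $W\in\cP_k$, of norm at most $|W|_t$. Explicitly,
\begin{equation}\label{E}
 E_W(h_1\cdots h_n)=\sum_{B\subseteq[n],\ |B|=k}\langle W,h_B\rangle\prod_J\phi_t(h_J),
\end{equation}
where $J$ runs over the maximal intervals of $[n]\setminus B$. In the language of \cite{EP}, $E_W$ is the convolution of the infinitesimal character $\langle W,\cdot\rangle$ with the moment character. The half-shuffle equation \eqref{half} now reads
\begin{equation}\label{ibp}
 \phi_t(hF)=E_h(F)+\sum_{m\ge2}E_{c_m^{\chi,t}(h)}(F).
\end{equation}

By Lemma~\ref{lem:power} with $\omega=1/2$, we may choose $t_0$ so large that
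\begin{equation}\label{small}
 \sum_{m\ge2}m\Lambda^m|c_m^{\chi,t}(h)|_t\le\tfrac12|h|_t\qquad(t\ge t_0).
\end{equation}
Then \eqref{ibp} holds for all $F\in\cA_t$ by continuity. We use it to represent each $E_W$ by an element of $\cA_t$. These elements are the higher conjugate variables of $\phi_t$.

\begin{prop}\label{prop:conj}
For $t\ge t_0$ there is a linear map $\Xi_t:\cP\to\cA_t$ such that, for $W\in\cP_k$ and $F\in\cA_t$,
\[
 \|\Xi_t(W)\|_{\cA_t}\le\Lambda^k|W|_t,\qquad\phi_t\big(\Xi_t(W)F\big)=E_W(F).
\]
On each dyadic interval, its restriction to $\cP_k$ is norm continuous in $t$.
\end{prop}

\begin{proof}
Let $\xi:(\ell^1,|\cdot|_t)\to\cA_t$ be linear, of norm at most $2\rho$. Define $\Xi$ recursively by
\[
 \Xi(1)=1,\qquad\Xi(gW)=\Xi(W)\,\xi(g)-\lambda'_g\,\Xi(W).
\]
Thus $\Xi(g)=\xi(g)$. By induction, the restriction of $\Xi$ to $\cP_k$ has norm at most $\Lambda^k$, and is a Lipschitz function of $\xi$ with constant $k\Lambda^{k-1}$. Consider the equation
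\begin{equation}\label{fix}
 \xi(h)=h-\sum_{m\ge2}\Xi\big(c_m^{\chi,t}(h)\big).
\end{equation}
By \eqref{small}, its right side defines a map of norm at most $\rho+1/2$, and is $1/2$-Lipschitz in $\xi$. So \eqref{fix} has a unique solution in the ball of radius $2\rho$. Let $\Xi_t$ be the associated map.

On a dyadic interval the norms do not change. The maps $c_m^{\chi,t}$, and the restrictions of $\phi_t$ to each degree, are norm continuous in $t$. All the series involved have uniform geometric bounds. Hence the fixed point is continuous in $t$, and so is $\Xi_t$ in each degree.

It remains to show that the defect
\[
 \varepsilon(W,F)=\phi_t\big(\Xi_t(W)F\big)-E_W(F)
\]
vanishes. Let $\varepsilon_k<\infty$ be its norm on $(\cP_k,|\cdot|_t)\times\cA_t$. In $E_g(FG)$, the letter paired with $g$ lies either in $F$ or in $G$, so
\[
 E_g(FG)=\phi_t\big((\lambda_gF)\,G\big)+\phi_t\big(F\,\lambda'_gG\big).
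\]
Take $G=\Xi_t(W)$. The recursion and the trace property give
\begin{align*}
 \phi_t\big(\Xi_t(gW)F\big)&=\phi_t\big(\xi(g)FG\big)-\phi_t\big(F\,\lambda'_gG\big)\\
 &=\varepsilon(g,FG)+\phi_t\big(G\,\lambda_gF\big).
\end{align*}
Since $E_{gW}(F)=E_W(\lambda_gF)$, we obtain
\[
 \varepsilon(gW,F)=\varepsilon\big(g,F\,\Xi_t(W)\big)+\varepsilon(W,\lambda_gF).
\]
Thus $\varepsilon_{k+1}\le\Lambda^k\varepsilon_1+\varepsilon_k$, and so $\varepsilon_k\le k\Lambda^{k-1}\varepsilon_1$. On the other hand, \eqref{ibp} and \eqref{fix} give
\[
 \varepsilon(h,F)=-\sum_{m\ge2}\varepsilon\big(c_m^{\chi,t}(h),F\big).
\]
By \eqref{small}, $\varepsilon_1\le\varepsilon_1/2$. Therefore all the $\varepsilon_k$ vanish.
\end{proof}

We can now express the variation of $\phi_t$ by a vector field. Put
\[
 b_t(h)=-t^{-1}\sum_{m\ge2}\Xi_t\big(c_m^{\psi,t}(h)\big),\qquad
 V_t(h)=\tfrac12\big(b_t(h)+b_t(\bar h)^*\big).
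\]
The element $V_t(h)$ is linear in $h$, selfadjoint for real $h$, and continuous in $t$ on dyadic intervals. The construction commutes with translations. By Lemma~\ref{lem:power},
\begin{equation}\label{Vbound}
 \|V_t(h)\|_{\cA_t}\le C_\omega\,t^{-1-\omega-D/2}\|\psi_th\|_1\qquad(t\ge t_0)
\end{equation}
for every finite $\omega$ with $0\le\omega\le w(c)$.

\begin{prop}\label{prop:cont}
For $t\ge t_0$ and $h_1,\dots,h_n\in\ell^1$,
\begin{equation}\label{cont}
 \frac d{dt}\phi_t(h_1\cdots h_n)=\sum_{j=1}^n\phi_t\big(h_1\cdots h_{j-1}V_t(h_j)h_{j+1}\cdots h_n\big).
\end{equation}
\end{prop}

\begin{proof}
Place $1,\dots,n$ on a circle and differentiate \eqref{nc}. Let $B$ be the block that is differentiated. The remaining blocks form arbitrary non-crossing partitions of the arcs $J$ of $[n]\setminus B$. As $\phi_t$ is a trace, each arc may be read in cyclic order, and the derivative is
\[
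 \sum_{B}\dot\kappa^t(h_B)\prod_J\phi_t(h_J).
\]
For $j\in B$, let $h_{B,j}$ be the word formed by the other letters of $B$, read cyclically starting after $j$. If $|B|=m\ge2$, cyclicity of $c$ gives
\[
 \dot\kappa^t(h_B)=-t^{-1}\sum_{j\in B}\langle c_m^{\psi,t}(h_j),h_{B,j}\rangle .
\]
Fix $j$ and sum over all $B$ containing it. By \eqref{E} the result is
\[
 -t^{-1}\sum_{m\ge2}E_{c_m^{\psi,t}(h_j)}(h_{j+1}\cdots h_nh_1\cdots h_{j-1}).
\]
Proposition~\ref{prop:conj} and the trace property now give \eqref{cont} with $b_t(h_j)$ in place of $V_t(h_j)$. Apply this identity to the adjoint word and take complex conjugates. This gives \eqref{cont} with $b_t(\bar h_j)^*$. The average of the two identities is the claim.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Transport across scales}

We integrate $V_t$ downwards from $t=\infty$, starting at white noise. In this direction, the displacement accumulated from larger scales is always small in the norm of the current scale. Positivity of $\phi_t$ comes out of the construction.

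\begin{thm}\label{thm:transport}
Let $c$ be admissible with $w(c)>0$, and let $S$ be a white noise. For all sufficiently large $t$ there is a field $Z_t$ in the von Neumann algebra of $S$, jointly stationary with $S$, whose free cumulants are $\gamma+c\circ\chi_t$. For every finite $\omega$ with $0\le\omega\le w(c)$ and all $h\in\ell^1$,
\begin{equation}\label{disp}
 \|Z_t(h)-S(h)\|\le C_\omega\int_t^\infty s^{-1-\omega-D/2}\,\|\psi_sh\|_1\,ds .
\end{equation}
\end{thm}

\begin{proof}
By \eqref{Vbound} with $\omega=1/2$, there is a $C_*$ such that
\begin{equation}\label{Vcrude}
 \|V_t(h)\|_{\cA_t}\le C_*\,t^{-3/2-D/2}\|h\|_1 .
\end{equation}
Increase $t_0$ so that $C_*t_0^{-1/2}\le1/4$. Let $\cM$ be generated by $S$.

\smallskip
\emph{Construction.} Consider the complete metric space of continuous maps $U:[t_0,\infty)\to\ell^\infty(I;\cM_{\rm sa})$ such that
\[
 N(U):=\sup_{t,a}\ t^{D/2}\|U_{t,a}\|\le1 .
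\]
For such a map, $Z_t=S+U_t$ satisfies
\begin{equation}\label{Zbound}
 \|Z_t(h)\|\le2\|h\|_2+t^{-D/2}\|h\|_1\le3|h|_t .
\end{equation}
Substituting $Z_t(h)$ for each letter $h$ therefore defines a contractive $*$-homomorphism $F\mapsto F(Z_t)$ from $\cA_t$ to $\cM$. For a second map $U'$ we have $\|Z_t(h)-Z'_t(h)\|\le N(U-U')|h|_t$. As $n3^{n-1}\le\rho^n$, it follows that
\[
 \|F(Z_t)-F(Z'_t)\|\le\|F\|_{\cA_t}\,N(U-U').
\]

Define a transformation by
\[
 \widetilde U_{t,a}=-\int_t^\infty V_s(\delta_a)(Z_s)\,ds ,
\]
where $\delta_a$ is the unit vector at $a$. The integrand is selfadjoint and piecewise continuous. By \eqref{Vcrude}, $N(\widetilde U)\le2C_*t_0^{-1/2}\le1/2$, and the transformation is $1/2$-Lipschitz. Let $U$ be its fixed point. By linearity,
\begin{equation}\label{ode}
 Z_t(h)=S(h)-\int_t^\infty V_s(h)(Z_s)\,ds\qquad(h\in\ell^1).
\end{equation}
Now \eqref{disp} follows from \eqref{Vbound}. By uniqueness, $U$ is covariant under the translation automorphisms of $\cM$. Hence $(S,Z_t)$ is jointly stationary.

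\smallskip
\emph{Identification of the law.} Put $\zeta_t(F)=\tau(F(Z_t))-\phi_t(F)$. As $t\to\infty$, we have $Z_t(h)\to S(h)$ and $\|\chi_th\|_2\to0$. So both terms of $\zeta_t$, evaluated on a fixed word, tend to the corresponding moment of $S$. By \eqref{cont} and \eqref{ode},
\begin{equation}\label{zeta}
 \zeta_t(h_1\cdots h_n)=-\int_t^\infty\sum_j\zeta_s\big(h_1\cdots V_s(h_j)\cdots h_n\big)\,ds .
\end{equation}

Introduce the norms
\[
 p_t(h)=M\|h\|_2+t^{-D/2}\|h\|_1 .
\]
Since $p_t(h)\le\rho|h|_t$, their extensions satisfy $p_t(F)\le\|F\|_{\cA_t}$. Let $\Theta$ be the least constant such that
\[
 |\zeta_t(h_1\cdots h_n)|\le\Theta\prod_jp_t(h_j)
\]
for all $t\ge t_0$ and all words. By \eqref{Mbound} and \eqref{Zbound}, $\Theta\le2$. Moreover $|\zeta_t(F)|\le\Theta\,p_t(F)$ for all $F\in\cA_t$. By \eqref{Vcrude} and the choice of $t_0$,
\[
 p_s(V_s(h))\le\tfrac14s^{-1-D/2}\|h\|_1\le-\tfrac12\,\partial_sp_s(h).
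\]
Thus \eqref{zeta} gives
\[
 |\zeta_t(h_1\cdots h_n)|\le-\frac\Theta2\int_t^\infty\partial_s\prod_jp_s(h_j)\,ds\le\frac\Theta2\prod_jp_t(h_j).
\]
Hence $\Theta=0$, and the moments of $Z_t$ are given by $\phi_t$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Free cumulants as complete invariants}

A \emph{test function} is an element $f\in C_c^\infty(\R^D;\R^d)$. For $L\ge1$ we put
\[
 f_L(x,i)=L^{-D/2}f_i(x/L).
\]
This is the normalization of the central limit theorem. By \eqref{l2}, the operators $X(f_L)$ are bounded uniformly in $L$.

\begin{thm}\label{thm:main}
Let $X$ and $X'$ be non-degenerate clustering fields with free cumulants $\kappa$ and $\kappa'$, and let $w=w(\kappa-\kappa')$.
\begin{enumerate}
\item[(a)] There is a stationary coupling such that, for every test function $f$ and every finite $\omega\le w$,
\[
 \|X(f_L)-X'(f_L)\|=O(L^{-\omega})\qquad(L\to\infty).
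\]
\item[(b)] If $w<\infty$, there are test functions $f^1,\dots,f^m$ and an $\epsilon>0$ such that, for all large $L$, every coupling satisfies
\[
 \max_j\|X(f^j_L)-X'(f^j_L)\|_{L^2}\ge\epsilon L^{-w}.
\]
\item[(c)] Every admissible family $c$ with $\Sigma(c)$ positive definite has the same integrated cumulants, in all weights, as some non-degenerate clustering field. If $c_m=0$ for $m>n$, where $n\ge2$, the field can be chosen with no free cumulants of order greater than $n$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) If $w=0$, take free copies and use \eqref{l2}. Suppose that $w>0$. It suffices to consider $\omega>0$. Put
\[
 \|h\|_{(\omega)}=\int_1^\infty s^{-1-\omega-D/2}\,\|h-\chi_sh\|_1\,ds .
\]
We shall construct one stationary coupling such that, for all finite $\omega\in(0,w]$,
\begin{equation}\label{strong}
 \|X(h)-X'(h)\|\le C_\omega\|h\|_{(\omega)}\qquad(h\in\ell^1).
\end{equation}

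Call two laws \emph{close} if they have a stationary coupling with this property. Closeness is transitive, by the gluing argument of \cite{BiV}. Indeed, given couplings $(X,Y)$ and $(Y,X')$, form the free product of the two tracial von Neumann algebras with amalgamation over the algebra generated by $Y$. The translation automorphisms agree on that algebra and commute with the conditional expectations onto it. They therefore extend to the product, and the estimates add.

Since $w>0$, we have $\Sigma(\kappa)=\Sigma(\kappa')$. After an invertible linear change of the $d$ components, which does not affect $w$, we may assume that both equal twice the identity matrix. Then $w(\kappa'-2\gamma)>0$. Fix $t$ so large that Theorem~\ref{thm:transport} applies to both $\kappa'-2\gamma$ and $\kappa-\kappa'$.

We first replace the high frequencies by noise. Let $\sigma_t=(1-\chi_t^2)^{1/2}$, let $S_0$ be a white noise free from $X$, and put
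\[
 \widetilde X(h)=X(\chi_th)+\sqrt2\,S_0(\sigma_th).
\]
The cumulants of $\widetilde X$ are $2\gamma+(\kappa-2\gamma)\circ\chi_t$. For $s\ge2t$ we have $(1-\chi_t)\chi_s=0=\sigma_t\chi_s$. Hence, by \eqref{l2},
\[
 \|X(h)-\widetilde X(h)\|\le C\big(\|(1-\chi_t)h\|_2+\|\sigma_th\|_2\big)\le C\|h-\chi_sh\|_1 .
\]
Integrating over $s\ge2t$ against $s^{-1-\omega-D/2}$ shows that $X$ and $\widetilde X$ are close. Likewise $X'$ is close to a field $\widetilde X'$ with cumulants $2\gamma+(\kappa'-2\gamma)\circ\chi_t$.

Theorem~\ref{thm:transport} gives a field $A$ with cumulants $\gamma+(\kappa'-2\gamma)\circ\chi_t$. It also gives a pair $(S,Z)$ in which $Z$ has cumulants $\gamma+(\kappa-\kappa')\circ\chi_t$. Take $A$ free from this pair. Free cumulants add, so
\[
 A+Z\ \text{ has the law of }\widetilde X,\qquad A+S\ \text{ has the law of }\widetilde X'.
\]
The difference of these two fields is $Z-S$. As $\psi_s\chi_{2s}=0$, we have $\|\psi_sh\|_1\le C\|h-\chi_{2s}h\|_1$. So \eqref{disp} shows that $\widetilde X$ and $\widetilde X'$ are close. Transitivity proves \eqref{strong}.

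It remains to estimate $\|f_L\|_{(\omega)}$. For every $N$,
\[
 \|f_L-\chi_sf_L\|_1\le C_NL^{D/2}\min\big(1,(s/L)^N\big).
\]
The first bound holds because $\|f_L\|_1\le CL^{D/2}$. For the second, expand $f((x-z)/L)$ in $z$ up to degree $N-1$. The kernel of $\chi_s$ fixes polynomials, and its absolute moment of order $N$ is $O(s^N)$. The Taylor remainder of $f_L$ has $\ell^1$ norm in $x$ at most $CL^{D/2}(|z|/L)^N$, which gives the bound. Choosing $N>\omega+D/2$, we get $\|f_L\|_{(\omega)}=O(L^{-\omega})$.

\smallskip
(b) Put $c=\kappa-\kappa'$. Choose a non-zero $K^{\mathbf i}_{m,\alpha}(c)$ of weight $w$, and put $k=|\alpha|$. For test functions $f^1,\dots,f^m$, the number $c(f^1_L\cdots f^m_L)$ equals
\[
 L^{-mD/2}\sum_{x,y,\mathbf j}c_m\big((0,j_1),(y_2,j_2),\dots,(y_m,j_m)\big)\,f^1_{j_1}\Big(\frac xL\Big)\prod_{l=2}^mf^l_{j_l}\Big(\frac{x+y_l}L\Big).
\]
Expand in $y$ up to degree $k$. The terms of degree less than $k$ vanish by the definition of $w$. The remainder contributes $O(L^{-w-1})$, since $\|c_m\|_{[k+1]}$ is finite and $x$ takes $O(L^D)$ values. The terms of degree $k$ are Riemann sums, so
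\[
 L^wc(f^1_L\cdots f^m_L)\longrightarrow\sum_{\mathbf j}\sum_{|\beta|=k}\frac{K^{\mathbf j}_{m,\beta}(c)}{\beta!}\int_{\R^D}f^1_{j_1}\prod_{l=2}^m\partial^{\beta_l}f^l_{j_l}\,dx .
\]
Choose each $f^l$ with only its component $i_l$ non-zero. For $l\ge2$, let this component equal $x^{\alpha_l}$ near the origin. The continuous function that multiplies $f^1_{i_1}$ in the limit then takes the value $K^{\mathbf i}_{m,\alpha}(c)\ne0$ at the origin. If $f^1_{i_1}$ is a non-negative bump with small support around the origin, the limit is non-zero.

A cumulant of order $m$ is a fixed polynomial in joint moments. On operator norm balls, joint moments are Lipschitz for $\|\cdot\|_{L^2}$. Hence every coupling satisfies
\[
 |c(f^1_L\cdots f^m_L)|\le C\max_j\|X(f^j_L)-X'(f^j_L)\|_{L^2},
\]
with $C$ independent of $L$ and of the coupling. This proves (b).

\smallskip
(c) By a linear change of components, assume that $\Sigma(c)$ is the identity. Theorem~\ref{thm:transport}, applied to $c-\gamma$, gives a field with cumulants $\gamma+(c-\gamma)\circ\chi_t$. By Lemma~\ref{lem:same}, it has all the required properties.
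\end{proof}

Non-degeneracy cannot be dropped. Let $X=0$, and let $X'$ be a first difference of white noise. Then $w=2$, whereas $\|X'(f_L)\|$ is of order $L^{-1}$.

For $\omega>0$, say that two fields \emph{agree to order $\omega$} if some coupling satisfies $\|X(f_L)-X'(f_L)\|=O(L^{-\omega})$ for all test functions. Let $\mathcal J_\omega$ be the space of admissible families modulo those with $w(c)\ge\omega$. It has finite dimension. The three parts of the theorem combine into the following classification.

\begin{cor}
Free cumulants identify the non-degenerate clustering fields, up to agreement to order $\omega$, with the open cone $\{\Sigma>0\}$ in $\mathcal J_\omega$. Sums of free fields correspond to sums in this cone.
\end{cor}

We can also answer the question about truncation. Apply (c) to the family obtained from $\kappa$ by deleting all orders above $n$. The resulting field has the same integrated cumulants as $X$ in all weights below $(n-1)D/2$, so (a) gives the next statement.

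\begin{cor}\label{cor:trunc}
Let $X$ be a non-degenerate clustering field and $n\ge2$. There is a field $X^{(n)}$ whose free cumulants of order greater than $n$ all vanish, and a stationary coupling such that
\[
 \|X(f_L)-X^{(n)}(f_L)\|=O\big(L^{-(n-1)D/2}\big)
\]
for every test function $f$.
\end{cor}

For $n=2$ the field $X^{(2)}$ is semicircular, and we obtain a central limit theorem in operator norm. Since the estimates are in operator norm, they also control spectra. If two clustering fields agree to order $\omega$ and $P$ is a selfadjoint polynomial, then the spectra of $P(X(f^1_L),\dots,X(f^k_L))$ and $P(X'(f^1_L),\dots,X'(f^k_L))$ are within Hausdorff distance $O(L^{-\omega})$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Coboundaries}

The asymptotic statement has an exact counterpart, which involves no test functions. Let $\nabla_k$ be the forward difference in the $k$th direction of $\Z^D$.

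\begin{thm}\label{thm:cob}
Let $X$, $X'$ and $w$ be as in Theorem~\ref{thm:main}, and let $r\ge1$ be an integer. The following are equivalent.
\begin{enumerate}
\item[(i)] $r<w+D/2$.
\item[(ii)] There is a coupling of $X$ and $X'$, together with fields $Y^1,\dots,Y^D$ of bounded operators, all jointly stationary, such that
\[
 X-X'=\sum_{k=1}^D\nabla_k^r\,Y^k .
\]
\end{enumerate}
\end{thm}

\begin{proof}
Assume (i). Take the coupling of Theorem~\ref{thm:main} and put $G=X-X'$. Choose a finite $\omega\le w$ with $r<\omega+D/2$, taking $\omega>0$ if $w>0$ and $\omega=0$ otherwise.

Put $\eta_0=1-\chi_1$, and $\eta_j=\chi_{2^{j-1}}-\chi_{2^j}$ for $j\ge1$. The symbol $\hat\eta_0$ vanishes near the origin. For $j\ge1$, the symbol $\hat\eta_j$ is supported in $2^{-j-1}\le|\theta|\le2^{1-j}$. Let $q_k$ be the symbol of $\nabla_k$, and let $\eta_{j,k}$ be the convolution operator with symbol
\[
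 \hat\eta_j\ \bar q_k^{\,r}\Big/\sum_l|q_l|^{2r}.
\]
Its kernel is real, and $\sum_k\nabla_k^r\eta_{j,k}=\eta_j$. The derivatives of order $n$ of this symbol are $O(2^{j(r+n)})$, and its support has volume $O(2^{-jD})$. Integration by parts bounds the kernel by $C_N2^{j(r-D)}(1+2^{-j}|x|)^{-N}$.

Thus $(\eta_{j,k}G)_a=G(g)$ for a vector $g$ with
\[
 \|g\|_1\le C2^{jr},\qquad\|g\|_2\le C2^{j(r-D/2)},\qquad\chi_sg=g\quad\text{for }1\le s\le2^{j-2}.
\]
Using \eqref{strong} if $w>0$, and \eqref{l2} if $w=0$, we get
\[
 \|(\eta_{j,k}G)_a\|\le C\,2^{j(r-\omega-D/2)}.
\]
So $Y^k=\sum_j\eta_{j,k}G$ converges in norm, and it is jointly stationary with $X$ and $X'$. Finally $\sum_k\nabla_k^rY^k=\lim_j(1-\chi_{2^j})G=G$, by \eqref{l2} and because $\|\chi_t\delta_a\|_2\to0$.

Now assume (ii), and again put $G=X-X'$. Summation by parts and Taylor's formula give, for every test function $f$,
\[
 L^{r-D/2}\,G(f_L)=(-1)^r\sum_{k,i}L^{-D}\sum_x(\partial_k^rf_i)(x/L)\,Y^k_{(x,i)}+O(L^{-1}).
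\]
The functions $L^{-D}\sum_x(\partial_k^rf_i)(x/L)\,e^{\mathrm i\theta\cdot x}$ are uniformly bounded. They tend to zero at every $\theta$, including $\theta=0$, since $\int\partial_k^rf_i=0$. Apply dominated convergence to the spectral measure of the stationary family $(Y^k_{(x,i)})_x$ in $L^2$. We find $\|G(f_L)\|_{L^2}=o(L^{D/2-r})$. By Theorem~\ref{thm:main}(b), this forces $w>r-D/2$.
\end{proof}

Suppose that $X$ and $X'$ consist of free copies of two centered tuples with invertible covariance, and that their cumulants first differ at order $m$. Then $w=(m-2)D/2$. So (ii) holds exactly when the cumulants of order at most $1+2r/D$ agree. For sequences, this means agreement up to order $2r+1$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Classical cumulants}

Power counting gives the same weights for classical cumulants, and the argument for Theorem~\ref{thm:main}(b) adapts to them. Part (c) fails, as regards truncation, by the theorem of Marcinkiewicz. Part (a) fails too, because of large deviations. The following elementary observation is in the spirit of B\'artfai's theorem \cite{Ba}.

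\begin{prop}
Let $X$ and $X'$ each be a family of independent, identically distributed, bounded real random variables indexed by $\Z^D$. Let $f\ge0$ be a non-zero test function. Suppose that there are couplings with
\[
 \|X(f_L)-X'(f_L)\|_{L^\infty}=o(L^{D/2}).
\]
Then $X$ and $X'$ have the same law.
\end{prop}

\begin{proof}
Let $H(z)=\log\mathbf E\,e^{zX_0}$, and define $H'$ from $X'_0$ in the same way. For real $z$,
\[
 \log\mathbf E\exp\big(zL^{D/2}X(f_L)\big)=\sum_xH\big(zf(x/L)\big).
\]
By hypothesis, this differs by $o(L^D)$ from the same quantity for $X'$. Hence $\int H(zf)=\int H'(zf)$. Expand in $z$ at the origin. As $\int f^m>0$ for all $m$, the classical cumulants of $X_0$ and $X'_0$ agree in every order. They determine the law of a bounded variable.
\end{proof}

In the commutative case, then, approximation in operator norm detects all cumulants at once, and no non-trivial hierarchy exists. In the free case it detects them one weight at a time. The difference comes from the geometric bound \eqref{mombound}. That bound turns the half-shuffle equation into a contraction on a Banach algebra of power series, and so converts agreement of cumulants into closeness of operators.

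%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
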